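\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}

\title[Isoperimetry and dynamical phase transitions]
{Isoperimetry and dynamical phase transitions of the weakly
asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large deviations of the time averaged current of the
weakly asymmetric exclusion process on the $d$-dimensional torus,
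$d\ge 2$. The rate function is given by a variational problem over
stationary processes, which we solve in the limit of a strong external
field. Its Legendre transform converges, after rescaling, to the value
of an isoperimetric problem on a flat torus whose shape depends on the
variable conjugate to the current. The optimal paths converge to
isoperimetric regions that translate at a speed proportional to their
mean curvature. In dimension two the phase diagram is explicit. It
consists of one stripe phase for each rational direction and, at low
or high density, a traveling elliptic droplet. We deduce that at large
but finite field there are first order dynamical phase transitions,
whose number diverges with the field, and that the optimal fluctuation
is in general not one-dimensional.
\end{abstract}

\keywords{Exclusion processes, Large deviations, Dynamical phase
transitions, Sharp interface limit, Isoperimetric problem}

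\subjclass[2020]{Primary 60K35, 60F10; Secondary 49Q20, 82C22, 82C26}

\maketitle

\section{Introduction}
\label{s:1}

Driven lattice gases are among the few systems out of equilibrium for
which the probability of a macroscopic fluctuation can be derived from
the microscopic rules \cite{mft,kl}. The basic example is the weakly
asymmetric exclusion process (WASEP). Particles on a periodic lattice
of mesh $1/N$ hop to empty neighboring sites, with a bias of order
$1/N$ induced by an external field $E$. When $N\to\infty$, their
density $\rho$ and current $j$ evolve according to
\begin{equation*}
\partial_t\rho+\nabla\cdot j=0\,,\qquad
j=-\nabla\rho+\sigma(\rho)E\,,\qquad \sigma(\rho)=\rho(1-\rho)\,.
\end{equation*}
Any other solution of the continuity equation is observed during the
time interval $[0,T]$ with probability of order $\exp\{-N^dA_T\}$,
where \cite{kov,mft}
\begin{equation}
\label{action}
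A_T(\rho,j)=\int_0^T\!dt\int\!dx\,
\frac{|j+\nabla\rho-\sigma(\rho)E|^2}{4\,\sigma(\rho)}\,.
\end{equation}

Much attention has been given to the current averaged over a long
time. Bodineau and Derrida \cite{bd04} proposed to compute its rate
function by minimizing the action over time independent paths. It was
then realized \cite{bdgjl05,bdgjl06,bd05} that time dependent paths can
be cheaper. For the WASEP on a ring, a traveling wave beats the flat
profile if the field is strong and the current is low. Assuming that
the optimal path is such a wave, the rate function was evaluated in
\cite{bd05} as $E\to\infty$ and found to agree with the
Jensen--Varadhan cost of an anti-shock. A formula that involves no
ansatz, suggested by Varadhan, was proved in every dimension by
Bertini, Gabrielli and Landim \cite{bgl}. It reads
\begin{equation}
\label{varadhan}
I_E(J)=\inf\Big\{\,\bb E_P[A_1]\,:\;
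\bb E_P\Big[\int_0^1\!dt\int\!dx\,j\Big]=J\,\Big\}\,,
\end{equation}
where $P$ ranges over the stationary processes $(\rho,j)$ that satisfy
the continuity equation. A change in the structure of the minimizers
is called a dynamical phase transition.

In dimension $d\ge2$, the present understanding of \eqref{varadhan} is
due to Tiz\'on-Escamilla, P\'erez-Espigares, Garrido and Hurtado
\cite{tpgh}, see also the review \cite{hur}. It rests on a stability
analysis of the flat profile, on the comparison of particular
traveling waves, and on simulations. They predict that, for $d=2$, low
currents are produced by one-dimensional waves modulated along one of
the two coordinate axes, and that the two orientations are separated
by lines of first order transitions. They also report that compact
traveling packets bring no advantage.

In this article we solve \eqref{varadhan} for a strong constant field
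in every dimension $d\ge2$. Let $\Lambda_E$ be the Legendre transform
of $I_E$, let $m$ be the density of particles, and set
$\zeta=(E+2\lambda)/|E|$. For $|\zeta|\ge1$ the flat profile is
optimal. For $|\zeta|<1$ we prove that, as $|E|\to\infty$,
\begin{equation}
\label{main}
\frac{2}{|E|}\,\Lambda_E(\lambda)\;\longrightarrow\;
-\min_{|\Omega|=m}\int_{\partial\Omega}
\sqrt{1-|\zeta|^2+(\zeta\cdot n)^2}\;d\mc H^{d-1}\,,
\end{equation}
where $\Omega$ is a subset of the torus and $n$ is its unit normal.
After a linear change of variables, this is the classical
isoperimetric problem on a flat torus whose shape depends on $\zeta$.
The optimal paths are described as well. The particles fill an
isoperimetric region, the current flows along its boundary, and the
region translates in the direction of $\zeta$ at a speed proportional
to its mean curvature.

For $d=2$ and $m\le1/2$, the limit in \eqref{main} equals
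\begin{equation*}
-\,2\,\min\Big\{\sqrt{\pi m}\,\big(1-|\zeta|^2\big)^{1/4}\,,\;
\min_{k\in\bb Z^2\setminus\{0\}}\sqrt{|k|^2-(\zeta\cdot k)^2}\,\Big\}\,.
\end{equation*}
The first term is the cost of a traveling elliptic droplet, and the
others are the costs of stripes parallel to $k$. Stripes of every
rational direction occur, and the droplet occurs if and only if
$m<2/(\pi\sqrt3)$. We then show that these phases persist at large but
finite field, where they are separated by points at which $\Lambda_E$
is not differentiable. This proves that first order transitions exist,
as predicted in \cite{tpgh}. It also shows that the rest of that
picture fails in a strong field: compact packets can be optimal, and
the number of phases is unbounded.

At $\zeta=0$ time plays no role, and \eqref{main} is the
Modica--Mortola theorem \cite{mm,mod,ste}. For $\zeta\ne0$ the same
argument shows that the action controls the total variation of the
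pair $(\nabla\rho,j)$. This gives the surface tension
$\sqrt{1-|\zeta|^2}$, which is too small. Two further facts yield the
correct one. First, the continuity equation forces the limiting
current to be tangent to the interface, however irregular its motion.
We prove this by a mollification in the spirit of \cite{dl}.
Optimizing over tangent currents at each point produces the integrand
in \eqref{main}. Second, these pointwise optimal currents fit together.
On a surface of constant mean curvature, their divergence is exactly
the one required by a rigid translation, so that the lower bound is
attained by a traveling wave. At finite field one must also exclude
that an optimal path alternates between two phases over very long
times. This is done by a closing argument of the kind used in
Aubry--Mather theory \cite{mat}. Related singular limits of action
functionals have been studied for non-conservative dynamics in
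\cite{korv,bbp}, and for one-dimensional conservation laws in
\cite{bbmn}.

Throughout, the field is sent to infinity after $N$ and $T$, and the
thresholds on $|E|$ are not explicit. We do not address the vicinity
of the linear instability of the flat profile, from which the analysis
of \cite{tpgh} starts. At finite field we prove that the optimal paths
stay close to traveling waves, not that they are exactly of this form.

\section{Notation and Results}
\label{s:2}

\subsection*{Microscopic dynamics}
Fix $d\ge2$ and $m\in(0,1)$, which are omitted from the notation, and
let $E\in\bb R^d\setminus\{0\}$. Place $K_N$ particles,
$K_N/N^d\to m$, on distinct sites of the lattice of mesh $1/N$ in
$\bb T^d=\bb R^d/\bb Z^d$. A particle at $x$ jumps to a neighboring
site $x+\xi$ at rate $N^2e^{E\cdot\xi/2}$, provided this site is
empty. The \emph{time averaged current} $J_{T,N}\in\bb R^d$ is the sum
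of the displacements $\xi$ of all jumps in $[0,T]$, divided by $TN^d$.

\subsection*{Large deviations of the current}
A \emph{profile} is a measurable function
$\rho\colon\bb T^d\to[0,1]$ with integral $m$. A \emph{path} on a time
interval is a pair $(\rho,j)$ such that $t\mapsto\rho(t)$ is a weakly
continuous family of profiles, $\partial_t\rho+\nabla\cdot j=0$ in the
sense of distributions, and $(|j|^2+|\nabla\rho|^2)/\sigma(\rho)$ is
integrable over compact time intervals. Here $0/0=0$.

Let $\ms P$ be the set of probabilities $P$ on paths defined on
$\bb R$ that are invariant under time shifts and give finite
expectation to the action \eqref{action}. For $P\in\ms P$ set
\begin{equation*}
\bs I_E(P)=\bb E_P[A_1]\,,\qquad
J(P)=\bb E_P\Big[\int_0^1\!dt\int\!dx\,j\Big]\,.
\end{equation*}
We use two results of \cite[Theorem 2.1 and Corollary 2.3]{bgl}. The
functional $\bs I_E$ has compact sublevel sets for the weak
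convergence of the laws of the density and the time integrated
current. Moreover, when $T$ and $N$ tend to infinity in either order,
$J_{T,N}$ satisfies a large deviations principle with speed $TN^d$ and
rate function
\begin{equation}
\label{rate}
I_E(J)=\inf\big\{\bs I_E(P):\,P\in\ms P,\;J(P)=J\big\}\,,
\qquad J\in\bb R^d\,.
\end{equation}
The \emph{dynamical free energy} is the Legendre transform
\begin{equation}
\label{free}
\Lambda_E(\lambda)=\sup_{P\in\ms P}
\big\{\lambda\cdot J(P)-\bs I_E(P)\big\}\,.
\end{equation}
We parametrize $\lambda$ by the \emph{reduced tilt}
$\zeta\in\bb R^d$, writing $\lambda_\zeta=(|E|\zeta-E)/2$. A
probability $P$ is \emph{$\zeta$-optimal} if it attains the supremum
in \eqref{free} for $\lambda=\lambda_\zeta$.

\subsection*{Isoperimetric regions}
For $|\zeta|<1$ and $n\in\bb R^d$ let
\begin{equation*}
\gamma=\sqrt{1-|\zeta|^2}\,,\qquad
\phi_\zeta(n)=\sqrt{\gamma^2|n|^2+(\zeta\cdot n)^2}\,.
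\end{equation*}
If $\Omega\subset\bb T^d$ has finite perimeter, denote by
$\partial^*\Omega$ its reduced boundary and by $n$ the inner unit
normal. Define
\begin{equation*}
\Per_\zeta(\Omega)=\int_{\partial^*\Omega}\phi_\zeta(n)\,d\mc H^{d-1}\,,
\qquad
\tau(\zeta)=\min_{|\Omega|=m}\Per_\zeta(\Omega)\,,
\end{equation*}
and set $\tau(\zeta)=0$ for $|\zeta|=1$. Let $\ms K_\zeta$ be the set
of minimizers, identified up to null sets.

We have $\phi_\zeta(n)=|B_\zeta n|$, where $B_\zeta$ is the symmetric
matrix that fixes $\zeta$ and acts on $\zeta^\perp$ as multiplication
by $\gamma$. The map $x\mapsto B_\zeta^{-1}x$ therefore turns
$\Per_\zeta$ into $\gamma^{d-1}$ times the usual perimeter on the flat
torus
\begin{equation}
\label{torus}
\bb T_\zeta=\bb R^d\big/B_\zeta^{-1}\bb Z^d\,.
\end{equation}
In particular, the classical theory of isoperimetric regions applies
\cite{mag,mor}. The set $\ms K_\zeta$ is not empty, and each
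$\Omega\in\ms K_\zeta$ has constant mean curvature. This means that
there is a unique $\kappa_\Omega\in\bb R$ such that, for all smooth
vector fields $X$ on $\bb T^d$,
\begin{equation}
\label{first}
\int_{\partial^*\Omega}\Big\{\phi_\zeta(n)\,\nabla\cdot X-
\sum_{a,b=1}^d n_a\,\partial_bX_a\,(\partial_b\phi_\zeta)(n)\Big\}
\,d\mc H^{d-1}=\kappa_\Omega\int_\Omega\nabla\cdot X\,dx\,.
\end{equation}

For a unit vector $n$ let
\begin{equation*}
q_\zeta(n)=\frac{\zeta-(\zeta\cdot n)\,n}{\phi_\zeta(n)}\,.
\end{equation*}
Given $\Omega\in\ms K_\zeta$, let $\bs q_\Omega$ be the vector measure
with density $q_\zeta(n)$ with respect to $\mc H^{d-1}$ on
$\partial^*\Omega$, and set
\begin{equation*}
J_\Omega=\bs q_\Omega(\bb T^d)\,,\qquad
v_\Omega=\frac{\kappa_\Omega}{\gamma^2}\,\zeta\,.
\end{equation*}
By Lemma \ref{l:noether} below, the pair
$(\one_{\Omega+tv_\Omega},\bs q_{\Omega+tv_\Omega})$ solves the
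continuity equation. We call it the \emph{rigid motion} of $\Omega$.
The distance of a path $(\rho,j)$ from this motion in the time window
$[t,t+T]$ is
\begin{equation*}
D_\Omega(t,T)=\sup_{0\le u\le T}\Big\{
\big\|\rho(t+u)-\one_{\Omega+uv_\Omega}\big\|_{L^1}
+\Big\|\int_0^u\big[j(t+s)-\bs q_{\Omega+sv_\Omega}\big]ds\Big\|_*\Big\}\,.
\end{equation*}
Here $\|\mu\|_*$ is the supremum of $\int F\cdot d\mu$ over the
$1$-Lipschitz vector fields with $|F|\le1$.

\subsection*{Strong field asymptotics}
If $|J|\ge\sigma(m)|E|$, the flat profile is optimal and
$I_E(J)=|J-\sigma(m)E|^2/[4\sigma(m)]$, see Lemma \ref{l:tilt}. Our
main result determines the rate function for all other currents. Let
\begin{equation}
\label{G}
G(J)=\max_{|\zeta|\le1}\big\{\zeta\cdot J+\tau(\zeta)\big\}\,.
\end{equation}

\begin{theorem}
\label{t:rate}
For every $d\ge2$ and $m\in(0,1)$, as $|E|\to\infty$,
\begin{align*}
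\Lambda_E(\lambda_\zeta)&=-\frac{|E|}2\,\tau(\zeta)+o(|E|)
&&\text{uniformly for }|\zeta|\le1\,,\\
I_E(J)&=\frac{|E|}2\,G(J)-\frac12\,E\cdot J+o(|E|)
&&\text{uniformly for }|J|\le\sigma(m)|E|\,.
\end{align*}
\end{theorem}

The next result identifies the paths that produce these fluctuations.

\begin{theorem}
\label{t:paths}
Fix $|\zeta|<1$ and $T>0$. Assume that $P_E\in\ms P$ satisfies
\begin{equation}
\label{near}
\lambda_\zeta\cdot J(P_E)-\bs I_E(P_E)\ge\Lambda_E(\lambda_\zeta)-o(|E|)
\end{equation}
as $|E|\to\infty$. Then $\inf_{\Omega\in\ms K_\zeta}D_\Omega(0,T)\to0$
in $P_E$-probability.

Condition \eqref{near} holds if $P_E$ is a minimizer in \eqref{rate}
for a fixed $J$ and $\zeta$ is any maximizer in \eqref{G}. All these
maximizers lie in the open unit ball.
\end{theorem}

For fixed $\zeta$ and small $m$, the isoperimetric regions of
$\bb T_\zeta$ are balls \cite{mj}. The optimal fluctuation is then an
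ellipsoid that travels along its long axis. For $d=3$, the
isoperimetric problem on cubic and rectangular tori, which correspond
to $\zeta$ on a coordinate axis, is the subject of \cite{mil} and of
the recent preprints \cite{oai,dll}. None of these results is used
below.

\subsection*{The phase diagram in two dimensions}
Let $d=2$. Taking complements, we may assume that $m\le1/2$. For a
primitive vector $k\in\bb Z^2$, defined up to sign, let $S_k$ be the
stripe $\{x:\,(k_1x_2-k_2x_1)\bmod1\in(0,m)\}$, which is parallel to
$k$. Let $S_\circ$ be an ellipse of area $m$, with long axis parallel
to $\zeta$ and ratio of the axes equal to $\gamma$. Set
\begin{align*}
\tau_k(\zeta)&=2\sqrt{|k|^2-(\zeta\cdot k)^2}\,,&
J_k(\zeta)&=\frac{4\,(\zeta\cdot k)}{\tau_k(\zeta)}\,k\,,\\
\tau_\circ(\zeta)&=2\sqrt{\pi m\gamma}\,,&
J_\circ(\zeta)&=\frac{\tau_\circ(\zeta)}{2\gamma^2}\,\zeta\,.
\end{align*}
The label $\alpha$ stands for $\circ$ or for a primitive vector. The
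\emph{phase} $\mc D_\alpha$ is the set of points of the open unit disc
at which $\tau_\alpha<\tau_{\alpha'}$ for all $\alpha'\ne\alpha$.
Finally, let
$w(\zeta)=(\zeta_1\zeta_2+i\gamma)/(1-\zeta_1^2)$, which maps the unit
disc onto the upper half plane.

\begin{corollary}
\label{c:plane}
Let $d=2$, $m\le1/2$ and $|\zeta|<1$.
\begin{itemize}
\item[(i)] We have $\tau(\zeta)=\min_\alpha\tau_\alpha(\zeta)$, and
$\ms K_\zeta$ consists of the translates of the sets $S_\alpha$ that
attain this minimum. Such a set carries the current $J_\alpha(\zeta)$.
The stripes are at rest, while the ellipse has velocity
$\sqrt{\pi/m}\;\gamma^{-3/2}\zeta$.
\item[(ii)] If $\zeta$ is parallel to $k$ and
$\gamma|k|^2<\min\{1,\pi m\}$, then $\zeta\in\mc D_k$. In particular,
no stripe phase is empty. The phase $\mc D_\circ$ is nonempty if and
only if $m<2/(\pi\sqrt3)$.
\item[(iii)] If $m\le1/\pi$, then
$\mc D_k=\{\zeta:\,|k_1-k_2w(\zeta)|^2<\pi m\operatorname{Im}w(\zeta)\}$.
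\end{itemize}
\end{corollary}

Thus, for $m\le1/\pi$ and in the variable $w$, the stripe phases are
the Ford discs, each shrunk by the factor $\pi m$ towards its point of
tangency with the real axis. The droplet phase fills the space between
them.

\subsection*{Phase transitions at finite field}
Theorem \ref{t:paths} does not prevent an optimal path from switching
phase at rare times, which could smooth out the transitions. The next
result excludes this. Its hypothesis always holds if $d=2$.

\begin{theorem}
\label{t:finite}
Let $d\ge2$ and $|\zeta_0|<1$. Assume that $\ms K_{\zeta_0}$ consists
of the translates of finitely many sets $\Omega_1,\dots,\Omega_r$. For
each $\delta>0$ there exists $\beta>0$ with the following property. If
$|E|\ge1/\beta$ and $|\zeta-\zeta_0|\le\beta$, then every
$\zeta$-optimal probability is a convex combination of $\zeta$-optimal
probabilities $P_i$, $i$ in a subset of $\{1,\dots,r\}$, such that
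$P_i$-almost surely
\begin{equation*}
\inf_{y\in\bb T^d}D_{\Omega_i+y}(t,1)<\delta
\qquad\text{for all }t\in\bb R\,.
\end{equation*}
The rigid motions in this formula are those associated with $\zeta_0$.
\end{theorem}

In particular, if $d=2$, $\zeta\in\mc D_\circ\setminus\{0\}$ and $|E|$
is large, then almost every optimal path is time dependent, and its
profile is at no time one-dimensional.

\begin{theorem}
\label{t:order}
Let $d=2$ and $m\le1/2$. Let $\mc Z$ be a compact subset of
$\{0<|\zeta|<1\}$, and let $\zeta',\zeta''\in\mc Z$ belong to
different phases. For $|E|$ large enough, every connected subset of
$\mc Z$ that contains $\zeta'$ and $\zeta''$ also contains a point
$\zeta$ such that:
\begin{itemize}
\item[(i)] $\Lambda_E$ is not differentiable at $\lambda_\zeta$;
\item[(ii)] the subdifferential of $\Lambda_E$ at $\lambda_\zeta$
contains a current $J$ for which no minimizer in \eqref{rate} is
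ergodic.
\end{itemize}
Consequently, for each $r\ge1$ there is a circle $\{|\zeta|=a\}$,
$a<1$, that contains at least $r$ such points for all sufficiently
large $|E|$.
\end{theorem}

By (i), the rate function $I_E$ is affine on a nontrivial segment. The
currents in (ii) are realized only by mixtures of different phases.

\section{The tilted action}
\label{s:3}

In this section we rewrite \eqref{free} in a form suited to the strong
field limit. Let $\epsilon=1/|E|$. For a path $(\rho,j)$ and $s<t$,
define the \emph{cost}
\begin{equation*}
\mc C_{\epsilon,\zeta}(s,t)=\int_s^t\!du\int\!dx\;L_{\epsilon,\zeta}\,,
\qquad
L_{\epsilon,\zeta}=\epsilon\,\frac{|j|^2+|\nabla\rho|^2}{2\,\sigma(\rho)}
+\frac{\sigma(\rho)}{2\epsilon}-\zeta\cdot j\,,
\end{equation*}
and let
$c_\epsilon(\zeta)=\inf_{P\in\ms P}\bb E_P[\mc C_{\epsilon,\zeta}(0,1)]$.
Completing the square gives
\begin{equation}
\label{square}
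L_{\epsilon,\zeta}=\epsilon\,
\frac{|j-\sigma(\rho)\zeta/\epsilon|^2+|\nabla\rho|^2}{2\,\sigma(\rho)}
+\big(1-|\zeta|^2\big)\frac{\sigma(\rho)}{2\epsilon}\,,
\end{equation}
while the inequality between the arithmetic and geometric means gives
\begin{equation}
\label{amgm}
L_{\epsilon,\zeta}\;\ge\;\sqrt{|j|^2+|\nabla\rho|^2}-\zeta\cdot j
\;\ge\;(1-|\zeta|)\sqrt{|j|^2+|\nabla\rho|^2}\,.
\end{equation}
Denote by $\mc J_E(\zeta)$ the subdifferential of $\Lambda_E$ at
$\lambda_\zeta$.

\begin{lemma}
\label{l:tilt}
The set $\ms P$ does not depend on $E$, and for $P\in\ms P$
\begin{equation}
\label{tilt}
\bs I_E(P)-\lambda_\zeta\cdot J(P)=\frac1{2\epsilon}\,
\bb E_P\big[\mc C_{\epsilon,\zeta}(0,1)\big]\,.
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(i)] The function $c_\epsilon$ is concave, even, and nonnegative
on the unit ball. If $|\zeta|\ge1$, then
$c_\epsilon(\zeta)=(1-|\zeta|^2)\sigma(m)/(2\epsilon)$.
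\item[(ii)] We have
$\Lambda_E(\lambda_\zeta)=-c_\epsilon(\zeta)/(2\epsilon)$. If
$|J|\ge\sigma(m)|E|$, then $I_E(J)=|J-\sigma(m)E|^2/[4\sigma(m)]$.
Otherwise,
\begin{equation}
\label{legendre}
I_E(J)=\frac1{2\epsilon}\max_{|\zeta|\le1}
\big\{\zeta\cdot J+c_\epsilon(\zeta)\big\}-\frac12\,E\cdot J\,.
\end{equation}
\item[(iii)] The set $\mc J_E(\zeta)$ consists of the currents $J(P)$
of the $\zeta$-optimal probabilities. If $J\in\mc J_E(\zeta)$, every
minimizer in \eqref{rate} is $\zeta$-optimal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(\rho)=\rho\log\rho+(1-\rho)\log(1-\rho)$, so that
$h''=1/\sigma$. Every path satisfies
\begin{equation}
\label{chain}
\int_s^t\!du\int\!dx\,\frac{j\cdot\nabla\rho}{\sigma(\rho)}
=\int\big[h(\rho(t))-h(\rho(s))\big]dx\,.
\end{equation}
Indeed, $\rho\in L^2([s,t];H^1)$ and
$\partial_t\rho\in L^2([s,t];H^{-1})$. The chain rule thus applies to
the path $((1-a)\rho+am,(1-a)j)$, $0<a<1$, whose density is bounded
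away from $0$ and $1$. Since
$\sigma((1-a)\rho+am)\ge(1-a)\sigma(\rho)$, we may let $a\to0$ by
dominated convergence.

Expand the square in \eqref{action}. The term $E\cdot\nabla\rho$
integrates to zero. The term \eqref{chain} is bounded and has mean zero
under a stationary probability. As
$|E\cdot j|\le|j|^2/(4\sigma)+|E|^2\sigma$, the action has finite mean
if and only if $\int_0^1\!\int(|j|^2+|\nabla\rho|^2)/\sigma$ does, and
\eqref{tilt} follows. The same bound shows that $\int_0^1\!\int j$ has
bounded second moment on each sublevel set of $\bs I_E$. Hence
$P\mapsto J(P)$ is continuous on these compact sets, and the infimum
in \eqref{rate} is attained.

The function $c_\epsilon$ is an infimum of affine functions. It is
even because $(\rho(-t),-j(-t))$ is a path whenever $(\rho,j)$ is. The
other claims in (i) follow from \eqref{square}, from
$\int\sigma(\rho)\le\sigma(m)$, and from the choice $\rho=m$,
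$j=\sigma(m)\zeta/\epsilon$.

The function $I_E$ is convex. It is finite, as the flat path shows, so
it is the Legendre transform of $\Lambda_E$. This proves (iii), and
also \eqref{legendre} with the maximum taken over $\bb R^d$. If
$|J|\le\sigma(m)/\epsilon$, then by (i) the function to be maximized
is nonincreasing along rays outside the unit ball. If
$|J|\ge\sigma(m)/\epsilon$, the choice $\zeta=\epsilon J/\sigma(m)$
gives the value attained by the flat path.
\end{proof}

\begin{lemma}
\label{l:loop}
If $(\rho,j)$ is a path on $[0,S]$ and $\rho(S)$ is a translate of
$\rho(0)$, then $\mc C_{\epsilon,\zeta}(0,S)\ge S\,c_\epsilon(\zeta)$.
\end{lemma}

\begin{proof}
Let $\rho(S,x)=\rho(0,x-y)$. Extend the path to $\bb R$ by
$(\rho,j)(t+S,x)=(\rho,j)(t,x-y)$. Shift it by a time uniformly
distributed in $[0,S]$ and by an independent vector uniformly
distributed in $\bb T^d$. The resulting law belongs to $\ms P$, and
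its mean cost per unit time is $\mc C_{\epsilon,\zeta}(0,S)/S$.
\end{proof}

The last lemma of this section explains why isoperimetric regions move
rigidly.

\begin{lemma}
\label{l:noether}
Fix $|\zeta|<1$. Every $\Omega\in\ms K_\zeta$ satisfies
$\nabla\cdot\bs q_\Omega=v_\Omega\cdot\nabla\one_\Omega$ in the sense
of distributions, and $\sup_{\Omega\in\ms K_\zeta}|v_\Omega|<\infty$.
\end{lemma}

\begin{proof}
For a unit vector $n$ we have
$\nabla\phi_\zeta(n)=[\gamma^2n+(\zeta\cdot n)\zeta]/\phi_\zeta(n)$.
Therefore
\begin{equation*}
\phi_\zeta(n)\,\zeta-(\zeta\cdot n)\,\nabla\phi_\zeta(n)
=\gamma^2\,q_\zeta(n)\,.
\end{equation*}
With $X=\psi\,\zeta$, where $\psi$ is a smooth function, \eqref{first}
becomes
$\gamma^2\int\nabla\psi\cdot d\bs q_\Omega
=\kappa_\Omega\int_\Omega\zeta\cdot\nabla\psi\,dx$. This is the first
claim.

Let $\eta_r$ be a smooth, nonnegative, radial mollifier supported in
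the ball of radius $r$, and take
$X=\nabla\Delta^{-1}(\eta_r*\one_\Omega-m)$. The perimeter of $\Omega$
is at most $\tau(\zeta)/\gamma$, so that
\begin{equation*}
\int_\Omega\nabla\cdot X\,dx=\int_\Omega\eta_r*\one_\Omega\,dx-m^2
\ge\sigma(m)-r\,\tau(\zeta)/\gamma\,.
\end{equation*}
Fix $r$ so that the right-hand side is positive. The $C^1$ norm of $X$
is bounded uniformly in $\Omega$. By \eqref{first}, so is
$\kappa_\Omega$.
\end{proof}

\section{Variational convergence of the tilted action}
\label{s:4}

We now let $\epsilon\to0$. The results on the strong field limit all
derive from the following statement.

\begin{theorem}
\label{t:gamma}
Fix $|\zeta|<1$ and $T>0$. Let $\epsilon_l\to0$, $\zeta_l\to\zeta$,
and let $(\rho_l,j_l)$ be paths on $[0,T]$. Denote by $\mc C_l$ their
cost with parameters $\epsilon_l,\zeta_l$.
\begin{itemize}
\item[(i)] $\liminf_l\mc C_l(0,T)\ge T\tau(\zeta)$.
\item[(ii)] If $\mc C_l(0,T)\to T\tau(\zeta)$, there exists
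$\Omega\in\ms K_\zeta$ such that the distance $D_\Omega(0,T)$ of
$(\rho_l,j_l)$ tends to zero along a subsequence.
\item[(iii)] $\limsup_{\epsilon\to0}c_\epsilon(\zeta)\le\tau(\zeta)$.
\end{itemize}
\end{theorem}

Before proving the theorem, we state the form in which it will be
used. Let
\begin{equation*}
\hat{\mc C}(s,t)=\mc C_{\epsilon,\zeta}(s,t)-(t-s)\,c_\epsilon(\zeta)
\end{equation*}
be the \emph{excess cost}. It is additive over adjacent intervals, and
it has mean zero under a $\zeta$-optimal probability.

\begin{corollary}
\label{c:stab}
As $\epsilon\to0$, $c_\epsilon\to\tau$ uniformly on the closed unit
ball. Moreover, given $|\zeta_0|<1$ and $T,\delta>0$, there exists
$\beta>0$ such that for $\epsilon\le\beta$ and
$|\zeta-\zeta_0|\le\beta$ every path satisfies
$\hat{\mc C}(t,t+T)\ge-\delta$, and
\begin{equation}
\label{stab}
\hat{\mc C}(t,t+T)\le\beta\quad\Longrightarrow\quad
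\inf_{\Omega\in\ms K_{\zeta_0}}D_\Omega(t,T)<\delta\,.
\end{equation}
\end{corollary}

\begin{proof}
Since $c_\epsilon(\zeta)$ is at least the infimum of
$\mc C_{\epsilon,\zeta}(0,1)$ over all paths, (i) and (iii) give
$c_\epsilon\to\tau$ pointwise in the open ball. By concavity, the
convergence is locally uniform and $\tau$ is continuous there.

For $k\in\bb Z^d\setminus\{0\}$, the slab
$\{x:\,k\cdot x\bmod1\in(0,m)\}$ has volume $m$ and $\Per_\zeta$ equal
to $2\phi_\zeta(k)$. As $\det B_\zeta=\gamma^{d-1}$, Minkowski's
theorem yields $\tau(\zeta)\le C\gamma^{(d-1)/d}$. Since $d\ge2$,
$\tau$ is continuous up to the unit sphere. Being even and concave,
$c_\epsilon$ satisfies
$0\le c_\epsilon(\zeta)\le c_\epsilon(a\zeta/|\zeta|)$ for
$0<a\le|\zeta|\le1$. The convergence is thus uniform on the closed
ball.

The remaining claims follow from (i) and (ii) by contradiction.
\end{proof}

The proof of Theorem \ref{t:gamma} has three steps. We first extract a
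limit and show that its current is tangent to the interface. We then
prove (i) and (ii). Finally, we construct traveling waves that give
(iii).

\subsection{Compactness}

\begin{lemma}
\label{l:comp}
In the setting of Theorem \ref{t:gamma}, assume that $\mc C_l(0,T)$ is
bounded. Along a subsequence, $\rho_l\to\rho$ in
$L^1([0,T]\times\bb T^d)$ and $j_l\to j$ weakly as finite measures on
$[0,T]\times\bb T^d$. The limit solves the continuity equation. For
almost all $t$, $\rho(t)$ is the indicator of a set $\Omega(t)$ of
volume $m$, and
$\int_0^T\mc H^{d-1}(\partial^*\Omega(t))\,dt<\infty$.
\end{lemma}

\begin{proof}
By \eqref{amgm}, $j_l$ and $\nabla\rho_l$ are bounded in $L^1$. Hence
$\|\rho_l-\eta_r*\rho_l\|_{L^1}\le Cr$, where $\eta_r$ acts on the
space variable. For fixed $r$, the functions $\eta_r*\rho_l$ are
bounded in $W^{1,1}([0,T]\times\bb T^d)$, because
$\partial_t(\eta_r*\rho_l)=-\nabla\cdot(\eta_r*j_l)$. Thus $\rho_l$ is
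precompact in $L^1$. By \eqref{square},
$\iint\sigma(\rho_l)\le C\epsilon_l$, so the limit takes only the
values $0$ and $1$. The last claim follows from the lower
semicontinuity of the total variation and from Fatou's lemma.
\end{proof}

For such a limit, let $\nu$ be the measure on $[0,T]\times\bb T^d$
given by
$\nu(F)=\int_0^Tdt\int_{\partial^*\Omega(t)}F(t,x)\,d\mc H^{d-1}$, so
that $\nabla\rho=n\,\nu$. Write
\begin{equation*}
j=q\,\nu+j^s\,,
\end{equation*}
where $q\in L^1(\nu;\bb R^d)$ and $j^s$ is singular with respect to
$\nu$.

\begin{lemma}
\label{l:tan}
We have $q\cdot n=0$, $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
Extend $\rho$ and $j$ by zero for $t\notin[0,T]$. Let $M$ be the
convolution with $\eta_r$ in space and with an even mollifier of width
$\theta\le r$ in time. Fix a smooth function $\psi$ with compact
support in $(0,T)\times\bb T^d$. For small $r$, we have
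$\partial_tM\rho+\nabla\cdot Mj=0$ on the support of $\psi$. Multiply
this equation by $r\,\psi\,M\rho$ and integrate by parts to get
\begin{equation*}
r\iint\psi\,\nabla M\rho\cdot Mj
=-\,r\iint\Big\{\tfrac12(M\rho)^2\,\partial_t\psi
+M\rho\;Mj\cdot\nabla\psi\Big\}=O(r)\,.
\end{equation*}
The function $r\nabla M\rho$ is bounded uniformly in $r$ and $\theta$.
The operator $M$ is symmetric, and its commutator with the
multiplication by $\psi$ has norm $O(r)$ on $L^\infty$. Therefore
\begin{equation}
\label{comm}
\int\psi\;b_{r,\theta}\cdot dj=O(r)\,,\qquad
b_{r,\theta}:=r\,\nabla M^2\rho\,.
\end{equation}
The vector fields $b_{r,\theta}$ are continuous and uniformly bounded.

Let $t$ be a Lebesgue point of $t\mapsto\rho(t)\in L^1(\bb T^d)$. As
$\theta\to0$, $b_{r,\theta}(t,x)$ converges for every $x$ to
$r\nabla(\eta_r*\eta_r*\one_{\Omega(t)})(x)$. If
$x\in\partial^*\Omega(t)$, the blow-ups of $\Omega(t)$ at $x$ converge
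to a half space, by De Giorgi's theorem \cite[Chapter 15]{mag}. Hence
the previous expression tends to $c\,n(t,x)$ as $r\to0$, where $c>0$
is the integral of $\eta_1*\eta_1$ over a hyperplane through the
origin of $\bb R^d$.

By bounded convergence and a diagonal argument, there is a sequence
$(r,\theta)\to0$, independent of $\psi$, along which
$b_{r,\theta}\to c\,n$ $\nu$-almost everywhere. We may also assume
that $b_{r,\theta}$ has a weak$^*$ limit $b$ in $L^\infty(|j^s|)$. By
\eqref{comm},
\begin{equation*}
c\int\psi\;q\cdot n\;d\nu+\int\psi\;b\cdot dj^s=0
\end{equation*}
for all $\psi$. The two measures in this identity are mutually
singular, so both vanish on $(0,T)\times\bb T^d$.
\end{proof}

\subsection{The lower bound}

Let $n$ be a unit vector and $\zeta_\parallel=\zeta-(\zeta\cdot n)n$.
Then
\begin{equation}
\label{unit}
\phi_\zeta(n)^2+|\zeta_\parallel|^2=1\,.
\end{equation}
The Cauchy--Schwarz inequality for the vectors
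$(\phi_\zeta(n),\zeta_\parallel)$ and $(1,q)$ gives
\begin{equation}
\label{point}
\sqrt{1+|q|^2}-\zeta\cdot q\ge\phi_\zeta(n)
\qquad\text{for all }q\perp n\,,
\end{equation}
with equality if and only if $q=q_\zeta(n)$.

\begin{proof}[Proof of Theorem \ref{t:gamma}, (i)]
We may assume that $\mc C_l(0,T)$ converges to a finite limit, and
apply Lemma \ref{l:comp}. The $\bb R^{2d}$-valued measures
$(\nabla\rho_l,j_l)$ converge weakly to $(n,q)\,\nu+(0,j^s)$ on the
compact set $[0,T]\times\bb T^d$. By \eqref{amgm} and the lower
semicontinuity of the total variation,
\begin{equation*}
\lim_l\mc C_l(0,T)\ge
\int\Big(\sqrt{1+|q|^2}-\zeta\cdot q\Big)d\nu
+(1-|\zeta|)\,|j^s|\big([0,T]\times\bb T^d\big)\,.
\end{equation*}
By Lemma \ref{l:tan} and \eqref{point}, the right-hand side is at
least
$\int_0^T\Per_\zeta(\Omega(t))\,dt\ge T\tau(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gamma}, (ii)]
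Now equality holds in each step of the previous proof. Thus $j^s=0$,
$q=q_\zeta(n)$, and $\Omega(t)\in\ms K_\zeta$ for almost all $t$. In
other words, $j=\bs q_{\Omega(t)}\,dt$. By Lemma \ref{l:noether}, the
continuity equation becomes
\begin{equation*}
\partial_t\rho+v(t)\cdot\nabla\rho=0\,,\qquad v(t)=v_{\Omega(t)}\,.
\end{equation*}
The function $v$ is bounded. It is also measurable, as one sees from
\eqref{first} with the vector field used in the proof of Lemma
\ref{l:noether}. It follows that there is a set $\Omega$ such that
$\Omega(t)=\Omega+\int_0^tv(s)\,ds$ for almost all $t$. Hence
$\Omega\in\ms K_\zeta$ and, the mean curvature being invariant under
translations, $v(t)=v_\Omega$. The limit is therefore the rigid motion
of $\Omega$.

It remains to show that the convergence is uniform in time. Apply (i)
on $[0,s]$, $[s,t]$ and $[t,T]$. Since the sum of the three costs
tends to $T\tau(\zeta)$, we get
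$\mc C_l(s,t)\to(t-s)\tau(\zeta)$. By \eqref{amgm},
\begin{equation}
\label{equi}
\limsup_l\int_s^t\!du\int\!dx\,|j_l|\le C\,(t-s)\,.
\end{equation}
Let $t_l\to t$. By \eqref{equi}, $\int_0^{t_l}j_l$ converges to
$\int_0^t\bs q_{\Omega+sv_\Omega}\,ds$ weakly, and hence in the norm
$\|\cdot\|_*$. Along a subsequence,
$\rho_l(u)\to\one_{\Omega+uv_\Omega}$ for almost all $u$. Choosing $u$
close to $t$, and using the continuity equation and \eqref{equi}, we
see that $\rho_l(t_l)\to\one_{\Omega'}$ weakly, where
$\Omega'=\Omega+tv_\Omega$. Finally, as $0\le\rho_l\le1$,
\begin{equation*}
\|\rho_l(t_l)-\one_{\Omega'}\|_{L^1}
=\int\big(\rho_l(t_l)-\one_{\Omega'}\big)
\big(1-2\cdot\one_{\Omega'}\big)\,dx\;\longrightarrow\;0\,.
\end{equation*}
The sequence $t_l$ being arbitrary, $D_\Omega(0,T)\to0$.
\end{proof}

\subsection{The upper bound}

Fix $\Omega\in\ms K_\zeta$ and write $v=v_\Omega$. We use the
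regularity of isoperimetric regions, see \cite{gmt,mor} and
\cite[Part III]{mag}. The set $\Omega$ can be taken open, with
boundary $\Sigma$ equal to the closure of $\partial^*\Omega$. The set
$\Sigma$ is a smooth hypersurface outside a closed subset $\Sigma_0$,
which is empty if $d\le7$ and has Hausdorff dimension at most $d-8$
otherwise. Moreover,
\begin{equation}
\label{density}
C^{-1}r^{d-1}\le\mc H^{d-1}\big(\Sigma\cap B(x,r)\big)\le C\,r^{d-1}
\qquad\text{for }x\in\Sigma\,,\;0<r\le1/2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gamma}, (iii)]
Fix $\delta\in(0,1)$. We assume first that $\Sigma_0$ is empty.

\smallskip\noindent\emph{The interface.}
If $u=\sin^2(\vartheta/2)$, then $(u')^2/\sigma(u)=(\vartheta')^2$ and
$\sigma(u)=\frac14\sin^2\vartheta$. The increasing solution of
$\vartheta'=\frac12\sin\vartheta$ that joins $0$ to $\pi$ satisfies
$\frac12\int[(\vartheta')^2+\frac14\sin^2\vartheta]=1$. By truncating
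it, we obtain $R>0$ and a smooth nondecreasing function $u$, equal to
$0$ on $(-\infty,-R]$ and to $1$ on $[R,\infty)$, such that
$(u')^2/\sigma(u)$ is continuous and
\begin{equation*}
a:=\frac12\int_{\bb R}\Big\{\frac{(u')^2}{\sigma(u)}+\sigma(u)\Big\}\,dy
\le1+\delta\,.
\end{equation*}

Let $s$ be the signed distance from $\Sigma$, positive in $\Omega$. It
is smooth near $\Sigma$. There we set
$\zeta_\parallel=\zeta-(\zeta\cdot\nabla s)\nabla s$. Let
$\varphi\colon\bb T^d\to[\gamma,1]$ be smooth and equal to
$\phi_\zeta(\nabla s)$ near $\Sigma$. Define
\begin{equation*}
y=\frac{\varphi\,s}\epsilon+y_\epsilon\,,\qquad
\rho_0=u(y)\,,\qquad
j_0=\frac1\epsilon\,u'(y)\,\zeta_\parallel\,.
\end{equation*}
The constant $y_\epsilon\in[-R,R]$ is chosen so that $\int\rho_0=m$.
This is possible because $\rho_0\ge\one_\Omega$ if $y_\epsilon=R$, and
$\rho_0\le\one_\Omega$ if $y_\epsilon=-R$. Outside the layer
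$\{|s|\le2R\epsilon/\gamma\}$ we have $\rho_0=\one_\Omega$ and
$j_0=0$. In particular, $\rho_0\to\one_\Omega$ in $L^2$.

Using normal coordinates around $\Sigma$, we see that
\begin{equation}
\label{layer}
\frac1\epsilon\int F(y)\,g\,dx\;\longrightarrow\;
\int_{\bb R}F\,dy\;\int_\Sigma\frac g\varphi\,d\mc H^{d-1}
\end{equation}
for continuous functions $F$ and $g$, with $F$ supported in $[-R,R]$.
Hence $j_0\to\bs q_\Omega$ weakly. By \eqref{unit},
$|j_0|^2+|\nabla\rho_0|^2=\epsilon^{-2}u'(y)^2[1+O(\epsilon)]$, and
$\zeta\cdot j_0=\epsilon^{-1}u'(y)|\zeta_\parallel|^2$. Thus, by
\eqref{layer} and \eqref{unit},
\begin{equation}
\label{cost0}
\lim_{\epsilon\to0}\int L_{\epsilon,\zeta}(\rho_0,j_0)\,dx
=\int_\Sigma\frac{a-|\zeta_\parallel|^2}{\varphi}\,d\mc H^{d-1}
\le\Big(1+\frac\delta{\gamma^2}\Big)\tau(\zeta)\,.
\end{equation}

\smallskip\noindent\emph{The continuity equation.}
Since $\zeta_\parallel\cdot\nabla s=0$,
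\begin{equation*}
\nabla\cdot j_0=\frac1\epsilon\,u'(y)\,\nabla\cdot\zeta_\parallel
+\frac s{\epsilon^2}\,u''(y)\,\nabla\varphi\cdot\zeta_\parallel\,.
\end{equation*}
This function is $O(1/\epsilon)$ and is supported in the layer. The
trace inequality on the level sets of $s$ then gives
$|\int\psi\,\nabla\cdot j_0|\le C\|\psi\|_{H^{3/4}}$. So
$\nabla\cdot j_0$ is bounded in $H^{-3/4}$, which embeds compactly in
$H^{-1}$, and it converges in $H^{-1}$ to $\nabla\cdot\bs q_\Omega$.
Set
\begin{equation*}
f_\epsilon=v\cdot\nabla\rho_0-\nabla\cdot j_0\,,\qquad
W_\epsilon=\nabla\Delta^{-1}f_\epsilon\,.
\end{equation*}
By Lemma \ref{l:noether}, $f_\epsilon\to0$ in $H^{-1}$. Therefore
$\|W_\epsilon\|_{L^2}\to0$. Note that $\int W_\epsilon=0$.

We add a small density in the bulk to carry the current $W_\epsilon$:
\begin{equation*}
\rho_1=(1-\epsilon\delta)\rho_0+\epsilon\delta\,m\,,\qquad
j_1=(1-\epsilon\delta)(j_0+W_\epsilon)\,.
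\end{equation*}
Then $\nabla\cdot j_1=v\cdot\nabla\rho_1$, so that
$(\rho_1,j_1)(x-vt)$ is a path. Since $\sigma$ is concave and
$1$-Lipschitz,
\begin{equation*}
(1-\epsilon\delta)\,\sigma(\rho_0)+\epsilon\delta\,\sigma(m)
\le\sigma(\rho_1)\le\sigma(\rho_0)+\epsilon\delta\,.
\end{equation*}
By Lemma \ref{l:loop} and the inequality
$|p+p'|^2/(b+b')\le|p|^2/b+|p'|^2/b'$,
\begin{equation}
\label{upper}
c_\epsilon(\zeta)\le\int L_{\epsilon,\zeta}(\rho_0,j_0)\,dx
+\frac{\|W_\epsilon\|_{L^2}^2}{2\delta\,\sigma(m)}+\frac\delta2
+\epsilon\delta\,\|j_0\|_{L^1}\,.
\end{equation}
We conclude from \eqref{cost0} by letting $\epsilon\to0$ and then
$\delta\to0$.

\smallskip\noindent\emph{The singular set.}
Let now $d\ge8$, and fix a small $\delta'>0$. Constants may depend on
$\delta$, but not on $\delta'$. Cover $\Sigma_0$ by finitely many balls
$B(x_i,r_i)$, $x_i\in\Sigma_0$, with $\sum_ir_i^{d-3}\le\delta'$, and
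let $U=\bigcup_iB(x_i,3r_i)$. Mollifying the minimum of radial
cutoffs, we get a smooth function $\chi\colon\bb T^d\to[0,1]$ that
vanishes near $\Sigma_0$, equals $1$ outside $U$, and satisfies
$|\nabla\chi|^2\le\sum_ir_i^{-2}\one_{B(x_i,3r_i)}$. By
\eqref{density},
\begin{equation}
\label{cut}
\int_\Sigma\big\{|\nabla\chi|^2+(1-\chi)^2\big\}\,d\mc H^{d-1}
\le C\delta'\,.
\end{equation}
The function $s$ is $1$-Lipschitz, and it is smooth near
$\Sigma\cap\operatorname{supp}\chi$. Repeat the construction with
$\varphi=\phi_\zeta(\nabla s)$ only near this set, and with $\chi j_0$
in place of $j_0$.

For small $\epsilon$ we have $0\le L_{\epsilon,\zeta}\le C/\epsilon$
in the layer. By \eqref{density} and a covering argument, the part of
the layer that lies in $U$ has volume at most
$C\epsilon\sum_ir_i^{d-1}\le C\epsilon\delta'$. Outside $U$ the
previous computation applies. Hence the bound \eqref{cost0} holds for
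the upper limit, with an additional term $C\delta'$.

As before, $\nabla\cdot(\chi j_0)\to\nabla\cdot(\chi\bs q_\Omega)$ in
$H^{-1}$. By Lemma \ref{l:noether}, $f_\epsilon$ converges in $H^{-1}$
to $\nabla\cdot((1-\chi)\bs q_\Omega)$. This is the measure on
$\Sigma$ with density
$(1-\chi)\,v\cdot n-\nabla\chi\cdot q_\zeta(n)$. The upper bound in
\eqref{density} implies the trace inequality
$\int_\Sigma|\psi|\,d\mc H^{d-1}\le C\|\psi\|_{W^{1,1}}$, see
\cite{mz}. Applied to $\psi^2$, it gives
$\|\psi\|_{L^2(\Sigma)}\le C\|\psi\|_{H^1}$. By duality and
\eqref{cut}, $\limsup_\epsilon\|W_\epsilon\|^2_{L^2}\le C\delta'$. We
conclude from \eqref{upper} by letting $\epsilon$, $\delta'$ and
$\delta$ tend to zero in this order.
\end{proof}

\section{Long time behavior of the optimal paths}
\label{s:5}

This section is devoted to the proof of Theorem \ref{t:finite}. The
error in Theorem \ref{t:gamma} is small on a fixed time window, but it
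could accumulate over times that diverge with the field. The key step
is a lower bound on the excess cost that is uniform in time. Define
the distance between profiles modulo translations by
\begin{equation*}
\mathsf d(\rho,\rho')=\min_{y\in\bb T^d}\|\rho-\rho'(\cdot-y)\|_{L^1}\,.
\end{equation*}

\begin{lemma}
\label{l:close}
There is a constant $C_0$ such that, for $\epsilon>0$ and
$|\zeta|\le1$, every path satisfies
\begin{equation*}
\hat{\mc C}(s,t)\ge
-\,C_0\big\{\epsilon+\mathsf d(\rho(s),\rho(t))^{1/4}\big\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
After time $t$, replace the path by the one of Lemma \ref{l:connect}
that leads from $\rho(t)$ to the nearest translate of $\rho(s)$. Apply
Lemma \ref{l:loop} to the resulting path, and recall that
$c_\epsilon(\zeta)\ge0$.
\end{proof}

\begin{lemma}
\label{l:uniform}
Under the hypothesis of Theorem \ref{t:finite}, for each $b>0$ the
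following holds if $\epsilon$ and $|\zeta-\zeta_0|$ are small enough.
Every path satisfies $\hat{\mc C}(s,t)\ge-b$ for all integers
$s\le t$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $rC_0\{\delta+(2\delta)^{1/4}\}\le b$. Let
$\beta$ be given by Corollary \ref{c:stab} with $T=1$, and assume that
$\epsilon\le\min\{\beta,\delta\}$, $|\zeta-\zeta_0|\le\beta$ and
$|\zeta|\le1$.

Divide $[s,t]$ into unit windows, and call a window \emph{good} if its
excess cost is at most $\beta$. By \eqref{stab}, we can give each good
window a label $i\in\{1,\dots,r\}$ such that
$\mathsf d(\rho,\one_{\Omega_i})\le\delta$ at both of its endpoints.

Form a block that starts with the first good window and ends with the
last good window that has the same label. Repeat the procedure on the
windows to the right of this block, until no good window is left. Each
label is used at most once, so there are at most $r$ blocks. The
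profiles at the two ends of a block are at distance at most $2\delta$.
By Lemma \ref{l:close}, each block has excess cost at least $-b/r$.
The windows outside the blocks are not good, so their excess cost is
positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
We may assume that the sets $\Omega_i$ are not translates of each
other, and that
$\mathsf d(\one_{\Omega_i},\one_{\Omega_{i'}})>2\delta$ for $i\ne i'$.
Let $2b$ be the constant $\beta$ of Corollary \ref{c:stab} for this
$\delta$ and $T=1$. Take $\epsilon$ and $|\zeta-\zeta_0|$ so small
that this corollary and Lemma \ref{l:uniform} both apply.

Let $P$ be $\zeta$-optimal. For an integer $S\ge1$, let $M_S$ be the
number of unit windows $[l,l+1]\subset[0,S]$, $l\in\bb Z$, whose
excess cost is larger than $2b$. Removing them leaves at most $M_S+1$
intervals with integer endpoints. By Lemma \ref{l:uniform},
\begin{equation*}
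\hat{\mc C}(0,S)\ge2b\,M_S-b\,(M_S+1)=b\,(M_S-1)\,.
\end{equation*}
The left-hand side has mean zero. Hence
$S\,P[\hat{\mc C}(0,1)>2b]\le1$ for all $S$, and this probability
vanishes.

By stationarity and continuity in $t$, almost surely
$\hat{\mc C}(t,t+1)\le2b$ for all $t\in\bb R$. By \eqref{stab}, for
each $t$ there is $i(t)$ such that
$\inf_yD_{\Omega_{i(t)}+y}(t,1)<\delta$. Overlapping windows have the
same label, because the sets $\Omega_i$ are more than $2\delta$ apart.
Thus $i(t)$ does not depend on $t$.

The events $\{i(\cdot)\equiv i\}$ are invariant under time shifts. Let
$P_i$ be $P$ conditioned on such an event, when it has positive
probability. Each $P_i$ belongs to $\ms P$, so its mean cost is at
least $c_\epsilon(\zeta)$. The weighted average of these mean costs is
$c_\epsilon(\zeta)$. Hence each $P_i$ is $\zeta$-optimal.
\end{proof}

\section{Large deviations and phase transitions}
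\label{s:6}

We collect here the proofs of the remaining results of Section
\ref{s:2}, starting with those that hold in every dimension.

\begin{proof}[Proof of Theorem \ref{t:rate}]
Both claims follow from Lemma \ref{l:tilt}~(ii) and from the uniform
convergence of $c_\epsilon$ to $\tau$ stated in Corollary
\ref{c:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:paths}]
By \eqref{tilt} and stationarity, \eqref{near} means that
$\bb E_{P_E}[\hat{\mc C}(0,T)]\to0$. By Corollary \ref{c:stab}, the
negative part of $\hat{\mc C}(0,T)$ tends to zero uniformly over all
paths. Hence $\hat{\mc C}(0,T)\to0$ in $P_E$-probability, and the
first claim follows from \eqref{stab}.

Since $\phi_\zeta\ge\gamma$ on unit vectors,
$\tau(\zeta)\ge\tau(0)\sqrt{1-|\zeta|^2}$, and $\tau(0)>0$. The
function in \eqref{G} thus increases with infinite slope when $\zeta$
moves inward from the unit sphere. So its maximizers lie in the open
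ball. Let $\zeta$ be one of them, and let $P_E$ be a minimizer in
\eqref{rate}. By Theorem \ref{t:rate},
\begin{equation*}
\lambda_\zeta\cdot J-I_E(J)
=\frac{|E|}2\big\{\zeta\cdot J-G(J)\big\}+o(|E|)
=\Lambda_E(\lambda_\zeta)+o(|E|)\,,
\end{equation*}
which is \eqref{near}.
\end{proof}

In two dimensions we use the solution of the isoperimetric problem on
a flat torus \cite[\S~7]{hhm}; see \cite{bf} for general surface
tensions. Let $\ell$ be the length of the shortest closed geodesic.
The least perimeter of a region of area $a$, at most half of the
total, is $\min\{2\sqrt{\pi a},2\ell\}$. The minimizers are the round
discs, if the first term attains the minimum, and the bands between
two parallel shortest closed geodesics, if the second one does.

\begin{proof}[Proof of Corollary \ref{c:plane}]
Apply this result to the torus \eqref{torus}, with $a=m/\gamma$. Since
$\gamma^2|B_\zeta^{-1}k|^2=|k|^2-(\zeta\cdot k)^2$, we obtain the
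formula for $\tau$ and the description of $\ms K_\zeta$. A stripe has
zero mean curvature, and its boundary has length $2|k|$. The
definition of $q_\zeta$ then gives $J_k$. For the ellipse, take in
\eqref{first} a vector field equal to $x$ near $S_\circ$. This gives
$\kappa_{S_\circ}=\tau_\circ/(2m)$, whence the velocity. Testing the
identity of Lemma \ref{l:noether} against functions that are linear
near $S_\circ$ shows that its current is $m\,v_{S_\circ}=J_\circ$.
This proves (i).

Consider the quadratic form
\begin{equation*}
Q_\zeta(k)=\frac{|k|^2-(\zeta\cdot k)^2}\gamma
=\frac{|k_1-k_2w(\zeta)|^2}{\operatorname{Im}w(\zeta)}\,.
\end{equation*}
Its eigenvalues are $\gamma$, in the direction of $\zeta$, and
$1/\gamma$. As $\zeta$ ranges over the disc, $Q_\zeta$ therefore
ranges over all positive definite binary forms of determinant one. The
phases are determined by comparing the numbers
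$Q_\zeta(k)=\tau_k^2/(4\gamma)$ and $\pi m=\tau_\circ^2/(4\gamma)$. If
$k$ and $k'$ are not parallel, Hadamard's inequality gives
$Q_\zeta(k)\,Q_\zeta(k')\ge\det(k,k')^2\ge1$. Hence
$Q_\zeta(k)<\min\{1,\pi m\}$ implies $\zeta\in\mc D_k$. This proves
(iii), and also the first claim in (ii), because
$Q_\zeta(k)=\gamma|k|^2$ if $\zeta$ is parallel to $k$. Finally,
$\zeta\in\mc D_\circ$ if and only if $\min_kQ_\zeta(k)>\pi m$. The
maximum over $\zeta$ of this minimum is Hermite's constant
$2/\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
We first check that coexisting phases carry different currents when
$\zeta\ne0$. If $J_k=J_{k'}$ with $k$ and $k'$ not parallel, then both
vectors vanish, which forces $\zeta=0$. If $J_k=J_\circ$, then $k$ is
parallel to $\zeta$ and $J_k=\tau_k\zeta/\gamma^2$. This gives
$\tau_\circ=2\tau_k$, so the two phases do not coexist.

For $\delta\in[0,1]$, consider the compact sets
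\begin{equation*}
Z_\alpha^\delta=\big\{(\zeta,J)\in\mc Z\times\bb R^2:\;
\tau_\alpha(\zeta)\le\tau(\zeta)+\delta\,,\;
|J-J_\alpha(\zeta)|\le\delta\big\}\,.
\end{equation*}
As $\tau_k\ge2\gamma|k|$, only finitely many of them are nonempty. We
have just shown that they are pairwise disjoint for $\delta=0$. Fix
$\delta>0$ so small that they are still pairwise disjoint, and that
each of $\zeta'$, $\zeta''$ lies in the projection of only one of
them, the one of its own phase. Let $Z$ be their union.

Apply Theorem \ref{t:finite}, with $\delta/2$ in place of $\delta$, at
each point of $\mc Z$. Its conclusion implies
$|J(P_i)-J_{\Omega_i}|\le\delta/2$. The functions $\tau$,
$\tau_\alpha$ and $J_\alpha$ are continuous, and $\mc Z$ is compact.
We deduce that the following holds for $|E|$ large. For every
$\zeta\in\mc Z$, each $\zeta$-optimal probability is a finite convex
combination of $\zeta$-optimal probabilities $P_i$ with
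$(\zeta,J(P_i))\in Z$. In particular, $(\zeta,J(P))\in Z$ if $P$ is
$\zeta$-optimal and ergodic.

Let $\mc Z_\alpha$ be the set of $\zeta\in\mc Z$ such that
$(\zeta,J)\in Z_\alpha^\delta$ for some $J\in\mc J_E(\zeta)$. These
sets are closed, because the graph of a subdifferential is closed.
Subdifferentials of $\Lambda_E$ are nonempty, so by Lemma
\ref{l:tilt}~(iii) and the previous paragraph the sets $\mc Z_\alpha$
cover $\mc Z$. The points $\zeta'$ and $\zeta''$ each belong to only
one of them, and not to the same one. A connected subset of $\mc Z$
containing $\zeta'$ and $\zeta''$ therefore contains a point $\zeta$
that belongs to two of these sets.

At this point, $\mc J_E(\zeta)$ has at least two elements, which
proves (i). The convex set $\{\zeta\}\times\mc J_E(\zeta)$ meets two
of the finitely many disjoint compact sets $Z_\alpha^\delta$. It
therefore contains a point $(\zeta,J)\notin Z$. By Lemma
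\ref{l:tilt}~(iii), every minimizer in \eqref{rate} for this $J$ is
$\zeta$-optimal, so it cannot be ergodic. This proves (ii).

For the last claim, let $r\ge2$. By Corollary \ref{c:plane}~(ii), a
circle of radius close enough to $1$ contains $r$ points in $r$
different phases. Apply the first part of the theorem to the $r$ arcs
between consecutive points. The construction above yields on each arc
a point different from its endpoints.
\end{proof}

\appendix

\section{Connecting two profiles}
\label{s:A}

We prove here the estimate used in Lemma \ref{l:close}. It requires no
regularity of the two profiles.

\begin{lemma}
\label{l:connect}
There is a constant $C_0$, depending only on $d$ and $m$, with the
following property. For $\epsilon>0$, $|\zeta|\le1$, and any two
distinct profiles $\rho_0$, $\rho_1$, there is a path on some interval
$[0,S]$ that leads from $\rho_0$ to $\rho_1$ and satisfies
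\begin{equation*}
\mc C_{\epsilon,\zeta}(0,S)\le
C_0\big\{\epsilon+\|\rho_0-\rho_1\|_{L^1}^{1/4}\big\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Since $|j|\le\epsilon|j|^2/(2\sigma)+\sigma/(2\epsilon)$ and
$\sigma\le1/4$,
\begin{equation}
\label{crude}
L_{\epsilon,\zeta}\le\epsilon\,\frac{|j|^2+|\nabla\rho|^2}{\sigma(\rho)}
+\frac1{4\epsilon}\,.
\end{equation}
This bound is invariant under time reversal. Let
$F(\rho)=\int|\nabla\rho|^2/\sigma(\rho)\,dx$, which is convex because
$\sigma$ is concave. Set $\delta=\|\rho_0-\rho_1\|_{L^2}\in(0,1]$ and
$\theta=\epsilon\sqrt\delta$. The path has five stages, each of
duration $\theta$.

In the first stage, run the heat equation from $\rho_0$, with
$j=-\nabla\rho$. The derivative of $\int h(\rho)$ is $-F(\rho)$, and
$-\log2\le h\le0$. Hence
$\iint|j|^2/\sigma=\int_0^\theta F(\rho(t))\,dt\le1$. By convexity and
translation invariance, $F$ does not increase along the heat flow. The
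profile $\tilde\rho_0$ reached at time $\theta$ thus satisfies
$F(\tilde\rho_0)\le1/\theta$. Define $\tilde\rho_1$ in the same way,
and note that $\|\tilde\rho_0-\tilde\rho_1\|_{L^2}\le\delta$.

In the second stage, let $a(t)=\delta\,(t/\theta)^2$ and
\begin{equation*}
\rho=(1-a)\,\tilde\rho_0+a\,m\,,\qquad
j=a'\,\nabla\Delta^{-1}(\tilde\rho_0-m)\,.
\end{equation*}
Then $\sigma(\rho)\ge a\,\sigma(m)$, and
$\iint|j|^2/\sigma\le C\int_0^\theta(a')^2/a\,dt=4C\delta/\theta$.

In the third stage, interpolate linearly between the profiles
$(1-\delta)\tilde\rho_0+\delta m$ and
$(1-\delta)\tilde\rho_1+\delta m$, with current
\begin{equation*}
j=\frac{1-\delta}\theta\,\nabla\Delta^{-1}(\tilde\rho_0-\tilde\rho_1)\,.
\end{equation*}
Now $\sigma(\rho)\ge\delta\,\sigma(m)$ and
$\|j\|_{L^2}\le\delta/\theta$, so that again
$\iint|j|^2/\sigma\le C\delta/\theta$. By convexity,
$F(\rho)\le1/\theta$ during the second and third stages.

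The last two stages are the time reversals of the second and the
first, built from $\rho_1$. By \eqref{crude}, the total cost is at
most $C(\epsilon+\epsilon\delta/\theta+\theta/\epsilon)
=C(\epsilon+2\sqrt\delta)$. To conclude, note that
$\delta^2\le\|\rho_0-\rho_1\|_{L^1}$.
\end{proof}

\end{document}
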